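\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calo}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\bPf}{\overline{\operatorname{Pf}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}}

\begin{document}

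\begin{center}
{\LARGE\bf Fujiki formulas on non-K\"ahler\\[3mm]
holomorphically symplectic manifolds\\[3mm] with arbitrary $h^{2,0}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 2019, Kurnosov and Verbitsky extended the Fujiki formula
$\int_M\eta^{2n}=\lambda q(\eta)^n$ to a class of non-K\"ahler
holomorphically symplectic manifolds with $h^{2,0}=h^{0,2}=1$.
We remove the restriction on the Hodge numbers. Under the assumptions
of their unobstructedness theorem, we show that $H^2(M,\C)$, modulo the
kernel of the top intersection form, is a semisimple Jordan algebra,
and that $\int_M\eta^{2n}$ is a product of powers of generic norms.
When $\pi_1(M)$ is finite, we prove under weaker assumptions that
$\int_M\eta^{2n}=\lambda\prod q_j(\eta)^{n_j}$ with $q_j$ quadratic,
as in the K\"ahler case. We also determine exactly when a single
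quadratic form suffices. Finally, we construct manifolds with $b_1=0$,
$h^{2,0}=1$ and a Hodge decomposition on $H^2$ for which the Fujiki
formula is false.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Fujiki formula without the K\"ahler condition}

Let $(M,\Omega)$ be a compact holomorphically symplectic manifold of
complex dimension $2n$. Its {\bf top intersection form} is the polynomial
$\eta\mapsto\int_M\eta^{2n}$ on $H^2(M,\C)$. If $M$ is K\"ahler and
simply connected, with $h^{2,0}=1$, this polynomial satisfies the
{\bf Fujiki formula}
\begin{equation}\label{eq:Fujiki}
\int_M\eta^{2n}=\lambda\,q(\eta)^n ,
\end{equation}
where $\lambda$ is a constant and $q$ is a quadratic form, called the
Beauville-Bogomolov-Fujiki (BBF) form (\cite{Bea,F}). Without the
assumption $h^{2,0}=1$, the Beauville-Bogomolov decomposition presents
$M$ as a product of such manifolds. The right hand side of
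\eqref{eq:Fujiki} then becomes a product of powers of their BBF forms.

Guan \cite{Gu2,Gu3} and Bogomolov \cite{Bo} constructed simply connected
holomorphically symplectic manifolds which are not K\"ahler.
Motivated by these examples, Kurnosov and Verbitsky
\cite[Theorem 4.3]{KV} proved \eqref{eq:Fujiki} under the following
assumptions: $H^2(M)$ admits the Hodge decomposition,
$\partial$-exact holomorphic 3-forms vanish, and $h^{2,0}=h^{0,2}=1$.
The form $q$ can be degenerate. On Bogomolov-Guan manifolds it has a
one-dimensional radical, which was found by Guan and identified
geometrically by Kurnosov and R\'ios Ortiz \cite{KR}.

Much less is known when $h^{2,0}>1$, because no decomposition theorem is
available. For manifolds with the $\partial\db$-lemma, Cattaneo and
Tomassini \cite{CT} showed that the quadric given by Beauville's formula
is then singular. Anthes, Cattaneo, Rollenske and Tomassini \cite{ACRT}
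showed that its relation to the period map breaks down, and that the
decomposition theorem itself fails in this class.

In this paper we describe the top intersection form for arbitrary
$h^{2,0}$ and $h^{0,2}$. We use the following conditions, for $p+q=2$:
\begin{center}
$(C_{p,q})$\quad every class in $H^{p,q}_{\db}(M)$ contains a $d$-closed form.
\end{center}
All three follow from the $\partial\db$-lemma. They also follow from the
assumptions of the unobstructedness theorem \cite[Theorem 3.9]{KV}: the
assumptions of its part (a) give $(C_{0,2})$ and $(C_{2,0})$, and the
additional assumption of its part (b) is $(C_{1,1})$.

Our first result says exactly when \eqref{eq:Fujiki} holds.

\begin{theorem}[Theorem \ref{thm:factor}]\label{intro:criterion}
Let $(M,\Omega)$ be a compact holomorphically symplectic manifold
satisfying $(C_{0,2})$. The Fujiki formula holds on $M$ if and only if,
for every closed holomorphic 2-form $\tau$, the endomorphism
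$\Omega^{-1}\tau$ of $TM$ has only one eigenvalue. In particular, it
holds whenever $TM$ is indecomposable.
\end{theorem}

The equality $h^{0,2}=1$ implies $(C_{0,2})$, so this contains
\cite[Theorem 4.3]{KV}. The proof uses no deformation theory.

The next theorem extends the K\"ahler product formula to non-K\"ahler
manifolds, although we do not know whether $M$ itself splits.

\begin{theorem}[Theorem \ref{thm:simply}]\label{intro:simply}
Let $M$ be a compact holomorphically symplectic manifold of dimension
$2n$ with finite fundamental group, satisfying $(C_{0,2})$ and
$(C_{2,0})$. Let $2n_1,\dots,2n_r$ be the multiplicities of the
eigenvalues of $\Omega^{-1}\tau$ for a general holomorphic 2-form $\tau$.
Then there are pairwise coprime quadratic forms $q_1,\dots,q_r$ on
$H^2(M,\C)$ and a constant $\lambda\neq0$ such that
\[
\int_M\eta^{2n}=\lambda\,q_1(\eta)^{n_1}\cdots q_r(\eta)^{n_r}.
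\]
\end{theorem}

The geometric input is a foliated version, in the symplectic setting, of
a theorem of Biswas and Dumitrescu \cite{BD}. Their theorem says that a
compact manifold with a holomorphic Riemannian metric has infinite
fundamental group.

\subsection{Jordan algebra structure on the second cohomology}

Theorem \ref{intro:simply} needs an assumption on $\pi_1(M)$: on a torus,
the top intersection form is a Pfaffian, which is irreducible of degree
$2n$. Quadratic forms and Pfaffians are both generic norms of Jordan
algebras. For tori and hyperk\"ahler manifolds, this relation with Jordan
algebras goes back to Looijenga and Lunts \cite{LL} and Verbitsky
\cite{V}. We show that it needs neither a K\"ahler metric nor the hard
Lefschetz theorem. The {\bf kernel} of a polynomial $P$ is the vector
space $\ker P$ of all $v$ such that $P(\cdot+v)=P$.

\begin{theorem}[Theorem \ref{thm:jordan}]\label{intro:jordan}
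Let $M$ be a compact holomorphically symplectic manifold of dimension
$2n$ satisfying $(C_{0,2})$, $(C_{1,1})$ and $(C_{2,0})$. Then the quotient
of $H^2(M,\C)$ by the kernel of the top intersection form is a semisimple
Jordan algebra $W_1\oplus\dots\oplus W_s$ with unit $\Omega+\bar\Omega$,
and
\[
\int_M\eta^{2n}=\lambda\,N_1(\eta)^{m_1}\cdots N_s(\eta)^{m_s},
\qquad m_i\geq1,
\]
where $N_i$ is the generic norm of the simple ideal $W_i$. Each $N_i$ is
a linear form, a non-degenerate quadratic form, the determinant of a
generic symmetric or square matrix, or the Pfaffian of a generic
skew-symmetric matrix.
\end{theorem}

\subsection{Failure of the Fujiki formula}

One might hope that \eqref{eq:Fujiki} holds whenever the symplectic form
is unique, at least if $H^1(\calo_M)=0$. In the K\"ahler case these two
conditions even imply that $M$ is simply connected (Schwald, \cite{S}).
We show that this hope is false, even if all the other assumptions of
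\cite[Theorem 4.3]{KV}, except $h^{0,2}=1$, are kept.

\begin{theorem}[Theorem \ref{thm:example}]
For $n=6,7$ and for every $n\geq9$ there is a compact holomorphically
symplectic manifold $M$ of dimension $2n$ with the following properties.
One has $b_1=h^{0,1}=0$ and $h^{2,0}=1$, the space $H^2(M)$ admits the
Hodge decomposition, and $\partial$-exact holomorphic 3-forms vanish.
However, the top intersection form is a product of $n$ pairwise
non-proportional irreducible quadratic forms.
\end{theorem}

Thus $(C_{0,2})$ cannot be omitted from Theorem \ref{intro:criterion}.
These examples have infinite fundamental group. We do not know whether
$(C_{0,2})$ and $(C_{2,0})$ can be omitted from Theorem
\ref{intro:simply}; see Question \ref{question}.

\section{Preliminaries}

\subsection{Holomorphically symplectic manifolds}

\begin{definition}
A {\bf holomorphically symplectic manifold} is a connected complex
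manifold with a closed, non-degenerate holomorphic 2-form $\Omega$.
Following \cite{KV}, we say that $H^2(M)$ {\bf admits the Hodge
decomposition} if it is spanned by classes of closed forms of pure type.
The numbers $h^{p,q}$ always refer to Dolbeault cohomology.
\end{definition}

Let $(M,\Omega)$ be compact, of dimension $2n$. We normalize the top
intersection form as
\[
P(\eta):=\int_M\eta^{2n}\Big/\int_M(\Omega+\bar\Omega)^{2n}.
\]
Let $Z$ be the space of closed holomorphic 2-forms, so that $\bar Z$ is
the space of closed $(0,2)$-forms. For $\tau\in Z$, the holomorphic
function $\Pf(\tau):=\tau^n/\Omega^n$ is constant. This defines a
homogeneous polynomial $\Pf$ of degree $n$ on $Z$. The endomorphism
$\Omega^{-1}\tau$ is self-adjoint with respect to $\Omega$, and
\begin{equation}\label{eq:char}
\det(\Omega^{-1}\tau-t)=\Pf(\tau-t\Omega)^2 .
\end{equation}
We also define a polynomial on $H^2(\calo_M)=H^{0,2}_{\db}(M)$ by
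\[
\bPf(\beta):=\int_M\Omega^n\wedge\beta^n\Big/\int_M\Omega^n\wedge\bar\Omega^n .
\]
For $\rho\in\bar Z$, the number $\bPf([\rho])$ is the complex conjugate of
$\Pf(\bar\rho)$. In particular $[\bar\Omega]\neq0$ in $H^2(\calo_M)$, and
so $h^{0,2}=1$ implies $(C_{0,2})$.

Let $F\subset H^2(M,\C)$ be the space of classes of closed forms without
$(0,2)$-component, and put $H^{1,1}:=F\cap\bar F$.

\begin{claim}\label{claim:span}
If $(C_{0,2})$ holds, the map $Z\oplus H^{1,1}\oplus\bar Z\to H^2(M,\C)$
is surjective. If $(C_{1,1})$ holds as well, then $H^2(M)$ admits the
Hodge decomposition.
\end{claim}

\begin{proof}
Let $\eta$ be a closed 2-form. By $(C_{0,2})$ we have
$\eta^{0,2}=\rho+\db\theta$, with $\rho\in\bar Z$ and $\theta$ of type
$(0,1)$. The form $\eta-\rho-d\theta$ has no $(0,2)$-component. Hence
$H^2=F+[\bar Z]$ and, by conjugation, $H^2=\bar F+[Z]$. Since
$[Z]\subset F$, the second equality gives $F=H^{1,1}+[Z]$. This proves the
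first assertion.

Now let $\eta=\eta^{2,0}+\eta^{1,1}$ be closed. By $(C_{1,1})$ we have
$\eta^{1,1}=\gamma+\db\theta$, with $\gamma$ closed of type $(1,1)$ and
$\theta$ of type $(1,0)$. Then $\eta-\gamma-d\theta$ is a closed
$(2,0)$-form.
\end{proof}

\begin{remark}\label{rem:derivation}
An endomorphism $\xi$ of the complexified tangent bundle $T_\C M$ acts on
differential forms by a derivation $i_\xi$ of degree 0. On 2-forms it is
given by $(i_\xi b)(v,w)=b(\xi v,w)+b(v,\xi w)$, and on forms of top degree
it is multiplication by $\operatorname{tr}\xi$. Suppose that $\xi$ is the
sum of a holomorphic endomorphism of $T^{1,0}M$ and a $\db$-closed section
of $\Lambda^{0,1}M\otimes T^{1,0}M$. Then $i_\xi$ commutes with $\db$, and
$\operatorname{tr}\xi$ is constant.
\end{remark}

\subsection{Jordan algebras}

\begin{definition}
A {\bf Jordan algebra} is a commutative algebra satisfying
$a(a^2b)=a^2(ab)$. Our Jordan algebras are unital and finite-dimensional
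over $\C$.
\end{definition}

We use the following classical facts; see \cite{J}.

\begin{description}
\item[(J1)] In a Jordan algebra $J$, each subalgebra $\C[a]$ is
associative. There is a largest ideal $\rad J$ consisting of nilpotent
elements. One has $J=J_0\oplus\rad J$, where the subalgebra $J_0$ is
semisimple, that is, a direct sum of simple algebras (Albert-Penico).

\item[(J2)] A simple Jordan algebra carries an irreducible homogeneous
polynomial $N$ with $N(1)=1$, its {\bf generic norm}. An element $a$ is
invertible in $\C[a]$ if and only if $N(a)\neq0$. The degree of $N$ is
called the {\bf rank}. In rank 1 the algebra is $\C$. In rank 2 the norm
is a non-degenerate quadratic form. In rank $k\geq3$ it is the
determinant on symmetric $k\times k$ matrices, the determinant on all
$k\times k$ matrices, the Pfaffian on skew-symmetric $2k\times2k$
matrices, or the cubic norm of the 27-dimensional Albert algebra.

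\item[(J3)] A simple Jordan algebra of rank at least 2 contains a
subalgebra, possibly with a different unit, isomorphic to the Jordan
algebra of symmetric $2\times2$ matrices.

\item[(J4)] For an idempotent $p$ of a simple Jordan algebra $J$, the
space $J_p=\{a: pa=a\}$ is zero or a simple Jordan algebra. The ranks of
$J_p$ and $J_{1-p}$ add up to the rank of $J$. If $J$ is the Albert algebra
and $J_p$ has rank 2, then $\dim J_p=10$.
\end{description}

\begin{remark}\label{rem:Zjordan}
Assume $(C_{2,0})$. The map $\tau\mapsto\Omega^{-1}\tau$ identifies $Z$
with the space of self-adjoint elements of the associative algebra
$A=H^0(\End TM)$. Thus $Z$ is a Jordan algebra under $\frac12(ab+ba)$.
By Wedderburn's theorem, $A/\rad A$ is a sum of matrix algebras, which the
involution either preserves or exchanges in pairs. Therefore a simple
quotient of $Z$ of rank $k$ has dimension $k(k+1)/2$, $k^2$ or $k(2k-1)$.
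\end{remark}

\subsection{Foliations and birational geometry}

\begin{definition}
Let $\mathcal F\subset TM$ be a non-singular holomorphic foliation, and let
$\nu=TM/\mathcal F$. A tensor on $\nu$ is {\bf basic} if it is locally
pulled back from the local leaf space. A {\bf transverse holomorphic
metric} is a basic, non-degenerate, symmetric holomorphic bilinear form
on $\nu$. A {\bf transverse holomorphically symplectic form} is a basic,
closed holomorphic 2-form which is non-degenerate on $\nu$.
\end{definition}

The following results are used in Section \ref{sec:simply}.

\begin{theorem}[Nomizu, Amores; \cite{N2,Am}]\label{thm:Nomizu}
On a real analytic pseudo-Riemannian manifold, the germs of Killing
vector fields form a locally constant sheaf.
\end{theorem}

\begin{theorem}[Rosenlicht; \cite{R}]\label{thm:Rosenlicht}
Let an algebraic group act on an irreducible variety. On a dense
invariant Zariski open subset, the orbits are the common level sets of
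finitely many invariant rational functions.
\end{theorem}

\begin{theorem}[{Campana, P\u aun; \cite[Theorem 1.2]{CP}}]\label{thm:CP}
Let $Y$ be a projective manifold with $K_Y$ pseudo-effective. For $k\geq1$,
every torsion-free quotient of $(\Omega^1_Y)^{\otimes k}$ has
pseudo-effective determinant.
\end{theorem}

We also use Hironaka's flattening theorem \cite{H}: a surjective morphism
of compact complex varieties becomes flat after modifying the base and
taking the strict transform. Finally, every compact complex manifold of
dimension $d$ has a {\bf Gauduchon form}, that is, a positive $(1,1)$-form
$\chi$ with $\partial\db\chi^{d-1}=0$ (\cite{Ga}).

\section{Beauville-Bogomolov-Fujiki forms}

\subsection{A quadratic form with values in $H^2(\calo_M)$}

The following lemma holds on every compact holomorphically symplectic
manifold. It is a cohomological version of the Schur complement formula
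for Pfaffians. For $\tau=\Omega$, the contraction which defines
$\beta_\tau$ appears in the Maurer-Cartan equation of \cite{KV}. Such
contractions were used to compute intersection numbers on hyperk\"ahler
manifolds by Nieper \cite{Ni}.

\begin{lemma}\label{lem:square}
For $\tau\in Z$ with $\Pf(\tau)\neq0$, there is a quadratic map
$\beta_\tau:H^{1,1}\to H^2(\calo_M)$ such that $\Pf(\tau)\beta_\tau$ is
polynomial in $\tau$, and
\begin{equation}\label{eq:square}
P(\tau+\alpha+\rho)=\Pf(\tau)\,\bPf\big([\rho]-\beta_\tau(\alpha)\big)
\end{equation}
for all $\alpha\in H^{1,1}$ and $\rho\in\bar Z$.
\end{lemma}

\begin{proof}
Choose a closed representative $\alpha^{2,0}+\gamma$ of $\alpha$,
depending linearly on $\alpha$, with $\gamma$ of type $(1,1)$. Then
$\db\gamma=0$. We claim that
\[
\int_M\tau^i\alpha^k\rho^j=\int_M\tau^i\gamma^k\rho^j
\qquad\text{whenever } i+j+k=2n.
\]
With the chosen representative, every term on the left has holomorphic
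degree at least $2i+k=2n+i-j$. If $i>j$, both sides therefore vanish.
If $i=j$, only $\gamma^k$ contributes. If $i<j$, the right hand side
vanishes by type. So does the left hand side, because $\alpha$ also has
a representative without $(2,0)$-component. Thus we may replace $\alpha$ by
$\gamma$ in the integral defining $P(\tau+\alpha+\rho)$.

Define $\varphi\in\Lambda^{0,1}M\otimes T^{1,0}M$ by $i_\varphi\tau=\gamma$.
Since $\tau$ is holomorphic, $\db\varphi=0$, and so $i_\varphi\gamma$ is a
$\db$-closed $(0,2)$-form. Put
$\beta_\tau(\alpha):=\frac12[i_\varphi\gamma]$. This expression is quadratic
in $\alpha$ and linear in $\tau^{-1}$, and $\Pf(\tau)\tau^{-1}$ is
polynomial in $\tau$.

The operator $\exp(-i_\varphi)$ is an automorphism of the exterior algebra,
equal to the identity in top degree. Moreover,
\[
\exp(-i_\varphi)(\tau+\gamma+\rho)=\tau+\rho-\tfrac12 i_\varphi\gamma .
\]
Hence
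$(\tau+\gamma+\rho)^{2n}=\binom{2n}{n}\tau^n\wedge(\rho-\frac12i_\varphi\gamma)^n$.
Integrating this identity gives \eqref{eq:square}.
\end{proof}

\subsection{Factorization of the top intersection form}

\begin{theorem}\label{thm:factor}
Let $(M,\Omega)$ be a compact holomorphically symplectic manifold of
dimension $2n$ satisfying $(C_{0,2})$.
\begin{description}
\item[(a)] Suppose that $\Pf=\ell_1^{n_1}\cdots\ell_r^{n_r}$ on $Z$, where
the $\ell_j$ are pairwise non-proportional linear forms. Then
$P=q_1^{n_1}\cdots q_r^{n_r}$, where the $q_j$ are pairwise coprime quadratic
forms on $H^2(M,\C)$, each of rank at least 2.
\item[(b)] The Fujiki formula \eqref{eq:Fujiki} holds if and only if
$\Omega^{-1}\tau$ has only one eigenvalue for every $\tau\in Z$. In this case
$q$ can be chosen rational. The condition is satisfied if $TM$ is
indecomposable.
\end{description}
\end{theorem}

\begin{proof}
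Normalize the linear forms in (a) by $\ell_j(\Omega)=1$, and let
$\bar\ell_j$ be the conjugate linear forms on $\bar Z$. By Claim
\ref{claim:span}, the irreducible factors of $P$ pull back to the
irreducible factors of
\[
\tilde P(\tau,\alpha,\rho):=P(\tau+\alpha+\rho)
\]
in the polynomial ring $R=\C[Z\oplus H^{1,1}\oplus\bar Z]$. It is therefore
enough to factor $\tilde P$.

\step1 By $(C_{0,2})$, the map $\bar Z\to H^2(\calo_M)$ has a linear
section. We use it to regard $\beta_\tau(\alpha)$ as an element of $\bar Z$.
Then \eqref{eq:square} becomes the following identity in $R[1/\Pf(\tau)]$:
\[
\tilde P=\Pf(\tau)\prod_{j=1}^r
\big(\bar\ell_j(\rho)-\bar\ell_j(\beta_\tau(\alpha))\big)^{n_j}.
\]
The $j$-th bracket is monic of degree one in the coordinate
$\bar\ell_j(\rho)$. So the brackets are pairwise non-associate primes of
this localization. It follows that the irreducible factors of $\tilde P$
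in $R$ are some of the forms $\ell_i(\tau)$, together with polynomials
\[
f_j=u_j(\tau)\,\bar\ell_j(\rho)-v_j(\tau,\alpha),\qquad j=1,\dots,r.
\]
Here $u_j$ is a monomial in $\ell_1,\dots,\ell_r$, the polynomial $v_j$ is
homogeneous of degree 2 in $\alpha$ (possibly zero), and $f_j$ has
multiplicity exactly $n_j$.

\step2 By Step 1, every irreducible factor of $\tilde P$ has degree at most
one in $\rho$. Complex conjugation gives the symmetry
\[
\tilde P(\bar\rho,\bar\alpha,\bar\tau)=\overline{\tilde P(\tau,\alpha,\rho)} .
\]
Hence every irreducible factor has degree at most one in $\tau$ as well.
So $u_j$ is either 1 or one of the $\ell_i$. Note also that $f_j$ is
homogeneous, since it divides a homogeneous polynomial.

If $u_j=\ell_i$, then $f_j$ is a quadratic form, and we put $q_j:=f_j$.
If $u_j=1$, then $f_j$ is linear, and so $f_j=\bar\ell_j(\rho)$. By the
symmetry, $\ell_j(\tau)$ divides $\tilde P$ exactly for these indices $j$,
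and it has multiplicity $n_j$. For such $j$ we put
$q_j:=\ell_j(\tau)\bar\ell_j(\rho)$.

The forms $q_j$ are pairwise coprime and have rank at least 2, and
$\tilde P$ is proportional to $\prod q_j^{n_j}$. Both polynomials equal 1 at
$(\Omega,0,\bar\Omega)$. This proves (a).

\step3 Suppose that each $\Omega^{-1}\tau$ has only one eigenvalue. This
eigenvalue is the linear form
$\ell(\tau)=\frac1{2n}\operatorname{tr}(\Omega^{-1}\tau)$. Then $\Pf=\ell^n$
by \eqref{eq:char}, and (a) gives $P=q^n$. Conversely, if $P=q^n$, then
$\Pf(\tau)=P(\tau+\bar\Omega)=q(\tau+\bar\Omega)^n$. Since $\Pf$ is homogeneous
of degree $n$, it is the $n$-th power of a linear form. By \eqref{eq:char},
there is only one eigenvalue.

To make $q$ rational, choose a rational class $\eta_0$ with $q(\eta_0)\neq0$.
The form $q/q(\eta_0)$ is the only $n$-th root of the rational polynomial
$P/P(\eta_0)$ which equals 1 at $\eta_0$. So it is fixed by all automorphisms
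of $\C$. Finally, the eigenvalues of $\Omega^{-1}\tau$ are constant, and
its generalized eigenspaces are holomorphic direct summands of $TM$.
This gives the last assertion.
\end{proof}

\begin{remark}
If $h^{0,2}\leq2$, then $\bPf$ is a form in at most two variables. So $\Pf$
is a product of linear forms, and $(C_{0,2})$ alone gives the conclusion
of (a).
\end{remark}

\section{Manifolds with finite fundamental group}\label{sec:simply}

\subsection{The product formula}

\begin{theorem}\label{thm:simply}
Let $(M,\Omega)$ be a compact holomorphically symplectic manifold with
finite fundamental group, satisfying $(C_{2,0})$. Then $\Pf$ is a product of
linear forms. If $(C_{0,2})$ holds as well, then
\[
P=q_1^{n_1}\cdots q_r^{n_r}.
\]
Here the $q_j$ are pairwise coprime quadratic forms on $H^2(M,\C)$, and
$2n_1,\dots,2n_r$ are the multiplicities of the eigenvalues of
$\Omega^{-1}\tau$ for a general $\tau\in Z$.
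\end{theorem}

We deduce this from the following proposition, which is proved in the next
subsection.

\begin{proposition}\label{prop:foliation}
Let $M$ be a compact connected complex manifold, and let $\mathcal F$ be a
non-singular holomorphic foliation of codimension $m>0$. Suppose that
$\mathcal F$ has a transverse holomorphic metric $g$ and a transverse
holomorphically symplectic form $\omega$. Then $\pi_1(M)$ is infinite.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:simply}]
The second assertion follows from the first, by Theorem \ref{thm:factor}(a)
and \eqref{eq:char}. To prove the first, regard $Z$ as a Jordan algebra of
endomorphisms of $TM$ (Remark \ref{rem:Zjordan}), and write
$Z=J_0\oplus\rad Z$ as in (J1).

Let $a\in J_0$ and $c\in\rad Z$. The endomorphism $(a+c)^k-a^k$ lies in
$\rad Z$, so it is nilpotent and has trace zero. Hence $a+c$ and $a$ have the
same characteristic polynomial. Suppose that all simple ideals of $J_0$ have
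rank 1. Then $J_0$ has a basis of mutually orthogonal projections, and the
determinant is a product of linear forms on $Z$. By \eqref{eq:char}, so is
$\Pf$.

Otherwise, (J3) gives non-zero elements $p,a,b\in Z$ which satisfy, with
respect to composition,
\[
p^2=p=a^2=b^2,\qquad pa=ap=a,\qquad pb=bp=b,\qquad ab=-ba .
\]
The three 2-forms $\omega=\Omega(p\,\cdot,\cdot)$, $\Omega(a\,\cdot,\cdot)$ and
$\Omega(b\,\cdot,\cdot)$ are closed. They have the same kernel
$\mathcal F=\ker p$, which is a proper subbundle of $TM$. So $\mathcal F$ is a
foliation, and the three forms are basic by Cartan's formula. Therefore $a$
and $b$ induce basic automorphisms of $\nu=TM/\mathcal F$. They anticommute
and are self-adjoint with respect to $\omega$, so the form
$g(v,w):=\omega(abv,w)$ is symmetric and non-degenerate. This contradicts
Proposition \ref{prop:foliation}.
\end{proof}

\subsection{Foliations with a transverse holomorphic metric}

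For $\mathcal F=0$, Proposition \ref{prop:foliation} is a special case of the
theorem of \cite{BD}. We follow the principle used there: a rigid geometric
structure with few symmetries has many meromorphic invariants. Step 2 below
is the classical argument of Cartan and Singer.

\begin{proof}[Proof of Proposition \ref{prop:foliation}]
Suppose that $\pi_1(M)$ is finite. After passing to the universal cover, we
may assume that $M$ is simply connected.

\step1 {\em No non-zero germ of a holomorphic vector field on a local leaf
space preserves both $g$ and $\omega$.}

Apply Theorem \ref{thm:Nomizu} to $\operatorname{Re}g$ on the local leaf
spaces. Their Killing fields form a local system on $M$, which is trivial.
So a germ as above extends to a global basic section $v$ of $\nu$. By
analytic continuation, $v$ is holomorphic and preserves $\omega$. Then
$\omega(v,\cdot)$ is a closed holomorphic 1-form on $M$. It is the
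differential of a holomorphic function, and so it vanishes. Hence $v=0$.

\step2 Let $\mathcal P$ be a connected component of the bundle of
$g$-orthonormal frames of $\nu$. It is a principal bundle over $M$ with group
$G=SO(m,\C)$. Let $\nabla$ be the transverse Levi-Civita connection, with
curvature $R^\nabla$. Denote by $\mathcal K_k$ the space of functions on
$\mathcal P$ spanned by the constants and by the components of
$\nabla^j\omega$ and $\nabla^jR^\nabla$ for $0\leq j\leq k$. It is a
finite-dimensional algebraic $G$-module. We claim that {\em for some $k$ the
evaluation map $\kappa:\mathcal P\to\mathcal K_k^*$ has generic rank
$m+\dim G$.}

Locally, these functions are pulled back from the frame bundle
$\mathcal P_U$ of a leaf space $U$, which has dimension $m+\dim G$. The standard
horizontal and vertical vector fields form a frame $(X_i)$ of
$T\mathcal P_U$, and
\[
X_i\mathcal K_k\subset\mathcal K_{k+1},\qquad
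[X_i,X_j]=\sum_l c_{ij}^lX_l\quad\text{with } c^l_{ij}\in\mathcal K_0 .
\]
Choose $k$ such that $d\mathcal K_k$ and $d\mathcal K_{k+1}$ have the same
generic rank. On a non-empty open subset of $\mathcal P_U$, they have the same
annihilator $K$, which is a subbundle of $T\mathcal P_U$.

Define a holomorphic connection on $T\mathcal P_U$ by $D_{X_i}v:=[X_i,v]$. For
a section $v$ of $K$ and $f\in\mathcal K_k$, we have
$[X_i,v]f=X_i(vf)-v(X_if)=0$. So $D$ preserves $K$. The curvature of $D$,
evaluated on $X_i,X_j$ and applied to $v$, equals $-\sum_l v(c_{ij}^l)X_l=0$.
If $K\neq0$, it therefore has a non-zero local flat section. This section
commutes with all the $X_i$, so it is the lift of a local Killing field of $g$.
It annihilates the components of $\omega$, so the Killing field preserves
$\omega$. This contradicts Step 1. Hence $K=0$, and the claim follows.

\step3 {\em There are basic meromorphic functions $f_1,\dots,f_m$ on $M$ with
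$df_1\wedge\dots\wedge df_m\not\equiv0$. For some $l\geq1$, there is also a
non-zero basic holomorphic section $s$ of $\nu^{\otimes l}$ which vanishes
along a non-empty divisor.}

Let $X$ be the Zariski closure of $\kappa(\mathcal P)$. It is an irreducible
affine $G$-variety. Each $G$-invariant rational function on $X$ gives a basic
meromorphic function on $M$. The orbits in $X$ have dimension at most $\dim G$.
So Step 2 and Theorem \ref{thm:Rosenlicht} provide $m$ such functions
$f_1,\dots,f_m$ with generically independent differentials.

Regard $f_1$ as a function on $X$. The ideal $\{h\in\C[X]: f_1h\in\C[X]\}$ is
non-zero and $G$-stable, so it contains an irreducible $G$-module $E$.
Evaluation of the elements of $E$ is a non-zero equivariant map
$\mathcal P\to E^*$. The module $E^*$ embeds in a tensor power of the standard
representation of $G$. We obtain a non-zero basic holomorphic section $s$ of
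some $\nu^{\otimes l}$, and $f_1s$ is holomorphic by the choice of $E$. Hence
$s$ vanishes along the polar divisor of $f_1$ on $M$. This divisor is non-empty,
because $M$ is compact and $f_1$ is not constant. In particular, $l\geq1$.

\step4 {\em Descent to a projective manifold.}

Resolve the dominant meromorphic map
$(f_1,\dots,f_m):M\dashrightarrow\mathbb P^m$ and take its Stein factorization.
The base is finite over $\mathbb P^m$, hence projective. Flatten the resulting
fibration over a smooth projective modification $Y$ of this base, and resolve
the total space. We obtain a smooth modification $\mu:M'\to M$ and a surjective
holomorphic map $\psi:M'\to Y$ with connected fibres, where $\dim Y=m$. Since flat
maps are equidimensional, the following holds:
\begin{center}
$(*)$\quad the strict transform of a prime divisor of $M$ is mapped by $\psi$\\
onto a subvariety of codimension at most 1.
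\end{center}

The kernel of $d\psi$ is generically $\mathcal F$. So a basic meromorphic function
is constant on the general fibres of $\psi$, and comes from a rational function
on $Y$. Using the coframe $df_1,\dots,df_m$, we see that every basic holomorphic
tensor comes from a rational tensor on $Y$.

In particular, $\mu^*\omega^{m/2}=\psi^*\theta$ for a non-zero rational $m$-form
$\theta$ on $Y$. This form has no poles. Indeed, every prime divisor of $Y$ is
dominated by a prime divisor of $M'$. At a general point of the latter, $\psi$
is given in local coordinates by $(z_1^e,z_2,\dots,z_m)$, and a pole of $\theta$
would give a pole of $\psi^*\theta$. Thus $K_Y$ is effective.

Let $s_Y$ be the rational section of $TY^{\otimes l}$ corresponding to $s$, and
let $\Delta$ be its divisor. Locally $s_Y=hs_0$, where $h$ is an equation of
$\Delta$, and $s_0$ is holomorphic and vanishes only in codimension at least 2.
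Contraction with $s_Y$ is a map
$(\Omega^1_Y)^{\otimes l}\to\calo_Y(-\Delta)$, surjective in codimension 1. By
Theorem \ref{thm:CP}, the divisor $-\Delta$ is pseudo-effective.

\step5 Let $H\subset M$ be a prime divisor. Near a general point $x\in H$, the
map $\mu$ is an isomorphism, and $s_0(\psi(x))\neq0$ by $(*)$. Near $x$, the
differential of $\psi$ induces a holomorphic map $\nu\to\psi^*TY$, and
\[
(d\psi)^{\otimes l}(s)=(h\circ\psi)\cdot\psi^*s_0 .
\]
Hence $\ord_H(h\circ\psi)\geq\ord_Hs\geq0$. By Step 3, the divisor
$\mu_*\psi^*\Delta$ is therefore effective and non-zero.

Let $\chi$ be a Gauduchon form on $M$. By the $\partial\db$-lemma on $Y$,
\[
\deg[\gamma]:=\int_{M'}\psi^*\gamma\wedge\mu^*\chi^{\dim M-1}
\]
is a well-defined linear form on $H^{1,1}(Y,\R)$. By the Poincar\'e-Lelong
formula, its value on a divisor $\Delta'$ is the integral of $\chi^{\dim M-1}$
over $\mu_*\psi^*\Delta'$. So $\deg$ is non-negative on effective divisors, and
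hence on pseudo-effective ones. This gives $\deg\Delta\leq0$, whereas the
previous paragraph gives $\deg\Delta>0$. The contradiction proves the
proposition.
\end{proof}

\section{Second cohomology as a Jordan algebra}

\subsection{The Jordan product}

\begin{theorem}\label{thm:jordan}
Let $(M,\Omega)$ be a compact holomorphically symplectic manifold satisfying
$(C_{0,2})$, $(C_{1,1})$ and $(C_{2,0})$. Then $W:=H^2(M,\C)/\ker P$ has the
structure of a semisimple Jordan algebra with unit $\Omega+\bar\Omega$, such that
the following holds.
\begin{description}
\item[(a)] One has $P=N_1^{m_1}\cdots N_s^{m_s}$ with $m_i\geq1$, where the $N_i$
are the generic norms of the simple ideals of $W$.
\item[(b)] The class $\Omega$ is an idempotent. Its eigenspaces with eigenvalues
$1,\frac12,0$ are the images of the closed forms of types $(2,0)$, $(1,1)$, $(0,2)$.
\item[(c)] No simple ideal of $W$ is the Albert algebra.
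\end{description}
\end{theorem}

The proof reduces to the following algebraic proposition, which is proved in the
next subsection.

\begin{proposition}\label{prop:algebra}
Let $W$ be a finite-dimensional commutative complex algebra with unit $e$, not
assumed associative. Let $P$ be a polynomial on $W$ with $P(e)=1$ and $\ker P=0$.
Suppose that there is a linear form $t$ such that
\begin{equation}\label{eq:semi}
dP_w(aw)=t(a)P(w)\qquad\text{for all } a,w\in W.
\end{equation}
Then $W$ is a semisimple Jordan algebra, and $P$ is a product of positive powers
of the generic norms of all its simple ideals.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Let $V$ be the space of 2-forms whose components of pure type are all closed.
Consider the natural maps from $V$ to the three spaces
\[
H^2(M,\C),\qquad H_{\db}:=\bigoplus_{p+q=2}H^{p,q}_{\db}(M),\qquad
H_{\partial}:=\bigoplus_{p+q=2}H^{p,q}_{\partial}(M).
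\]
The first map is surjective by Claim \ref{claim:span}, the second by assumption,
and the third by conjugation. By Stokes' theorem, the formula for $P$ defines
compatible polynomials on all these spaces. Hence
\[
W=V/\ker P=H_{\db}/\ker P=H_\partial/\ker P .
\]
We construct one half of the product using $H_{\db}$, and the other half using
$H_\partial$.

\step1 For $a\in V$, define $\xi_a:T_\C M\to T^{1,0}M$ by
\[
\Omega(\xi_av,u)=a(v,u)\qquad\text{for all } u\in T^{1,0}M .
\]
It has the form described in Remark \ref{rem:derivation}. So $i_{\xi_a}$ acts on
$H_{\db}$. Since it is a derivation, we have
\[
dP_\eta(i_{\xi_a}\eta)=\operatorname{tr}(\xi_a)\,P(\eta)
\qquad\text{for }\eta\in H_{\db} .
\]
Thus the one-parameter group generated by $i_{\xi_a}$ preserves $P$ up to a factor,
and so it preserves $\ker P$. Therefore $i_{\xi_a}$ acts on $W$.

Replacing $\Omega$ and $T^{1,0}M$ by $\bar\Omega$ and $T^{0,1}M$, we obtain
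$\xi'_a:T_\C M\to T^{0,1}M$. In the same way, $i_{\xi'_a}$ acts on $H_\partial$ and
on $W$. Put
\[
L_a:=\tfrac12\big(i_{\xi_a}+i_{\xi'_a}\big)\in\End W .
\]

\step2 For $a,b\in V$, the definition of $\xi_b$ gives
\begin{equation}\label{eq:sym}
(i_{\xi_a}b)(v,w)=\Omega(\xi_av,\xi_bw)+\Omega(\xi_bv,\xi_aw).
\end{equation}
This is symmetric in $a$ and $b$, and so is $i_{\xi'_a}b$. Hence $L_a[b]=L_b[a]$,
and $[a][b]:=L_a[b]$ is a well-defined commutative product on $W$. It satisfies
\eqref{eq:semi} by Step 1.

The map $\xi_\Omega$ is the projection to $T^{1,0}M$, and $\xi'_\Omega=0$. So
$L_\Omega$ multiplies the class of a closed $(p,q)$-form by $p/2$. Likewise,
$L_{\bar\Omega}$ multiplies it by $q/2$. This proves (b) and shows that
$\Omega+\bar\Omega$ is a unit. By Proposition \ref{prop:algebra}, $W$ is a semisimple
Jordan algebra and (a) holds.

\step3 By \eqref{eq:sym}, the map from the Jordan algebra $Z$ of Remark
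\ref{rem:Zjordan} onto the 1-eigenspace of $L_\Omega$ is a homomorphism. Suppose that
$W$ has an Albert ideal $J$, and let $p$ be the component of $\Omega$ in $J$. The
component of $\bar\Omega$ is $1-p$. Complex conjugation is an antilinear automorphism
of $W$ which exchanges $\Omega$ and $\bar\Omega$. Replacing $J$ by its conjugate if
necessary, we may assume by (J4) that $J_p$ has rank at least 2. Then $J_p$ is a simple
quotient of $Z$, of rank 2 and dimension 10, or of rank 3 and dimension 27. Both cases
are excluded by Remark \ref{rem:Zjordan}. This proves (c).
\end{proof}

For manifolds with finite fundamental group, we obtain a counterpart of the
Beauville-Bogomolov decomposition at the level of $H^2$.

\begin{corollary}
Let $M$ be as in Theorem \ref{thm:jordan}, with $\pi_1(M)$ finite. Then
$H^2(M,\C)/\ker P=H_1\oplus\dots\oplus H_r$, and the form $q_j$ of Theorem
\ref{thm:simply} is the pullback of a non-degenerate quadratic form on $H_j$.
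\end{corollary}

\begin{proof}
Compare the factorizations $\prod q_j^{n_j}=\prod N_i^{m_i}$. Since $q_j$ has rank at
least 2, it is proportional to a quadratic norm $N_i$, or to the product of two
distinct linear norms. Each $N_i$ divides exactly one $q_j$. Take for $H_j$ the sum of
the simple ideals whose norms divide $q_j$.
\end{proof}

\subsection{Semi-invariant polynomials on commutative algebras}

The derivation of the Jordan identity below is Koecher's argument from the theory of
symmetric cones; see \cite[Section III.3]{FK}.

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Write $L_a$ for multiplication by $a$, and put $\phi=\log P$ near $e$. By
\eqref{eq:semi},
\begin{equation}\label{eq:exp}
d\phi_w(aw)=t(a),\qquad P(\exp(L_a)w)=\exp(t(a))\,P(w).
\end{equation}
In particular, $t=d\phi_e$. Differentiate the first identity once and twice at $w=e$.
This gives
\[
B(a,u):=-d^2\phi_e(a,u)=t(au),\qquad d^3\phi_e(a,u,v)=B(au,v)+B(u,av).
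\]
The last expression is symmetric in $a$ and $u$, so $B(u,av)=B(uv,a)$. Thus all
multiplications are self-adjoint for $B$, and $d^3\phi_e(a,u,v)=2B(au,v)$.

\step1 {\em The form $B$ is non-degenerate.} Its radical $I$ is an ideal, and
$dP_e(I)=B(e,I)=0$. The operator $\exp(L_a)$ preserves $I$. By \eqref{eq:exp}, $dP$
therefore annihilates $I$ at every point $\exp(L_a)e$. These points fill a
neighbourhood of $e$. Hence $I\subset\ker P=0$.

\step2 {\em The Jordan identity holds.} Let $D=[L_b,L_c]$. By \eqref{eq:semi}, the
linear vector field $D$ annihilates $P$. Also $De=0$. So the flow of $D$ preserves
$d^3\phi_e$, which gives $B(Da,a^2)=0$ for all $a$. By self-adjointness,
\[
0=B(ca,ba^2)-B(ba,ca^2)=B\big(a(a^2b)-a^2(ab),\,c\big).
\]
Since $c$ is arbitrary, Step 1 gives $a(a^2b)=a^2(ab)$.

\step3 We now have $\exp(L_a)e=\exp(a)$, computed in the associative algebra $\C[a]$.
So $P(\exp a)=\exp(t(a))$. If $a$ is nilpotent, then $P(\exp(za))=\exp(z\,t(a))$ is a
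polynomial in $z$, and hence $t(a)=0$. It follows that $B(\rad W,W)=0$, so $W$ is
semisimple.

If $w$ is invertible in $\C[w]$, then it is an exponential in $\C[w]$, and so
$P(w)\neq0$. By (J2), the zero set of $P$ is contained in that of $\prod N_i$. The $N_i$
are irreducible, so $P=\prod N_i^{m_i}$. All the exponents are positive, because
$\ker P=0$.
\end{proof}

\section{Manifolds without the Fujiki formula}

Our examples are free quotients of nilmanifolds. As in Guan's construction \cite{Gu2},
the nilmanifolds are principal torus bundles over tori, with Lagrangian fibres.

\subsection{Construction}

Let $G=\F_2^{m+2}$ with $m\geq1$, and let $s_1,s_2,v_1,\dots,v_m$ be a basis of the dual
space $G^*$. Put $S_0=\{s_1,s_2,s_1+s_2\}$. For $1\leq p\leq m$, choose a subset
$S_p\subset v_p+\langle s_1,s_2\rangle$ which contains $v_p$ and has 3 or 4 elements. Let
\[
S=S_0\cup\dots\cup S_m,\qquad n=|S|.
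\]
In this way we obtain $n=6$, $n=7$ and every $n\geq9$.

A {\bf line} is a triple $\{i,j,k\}\subset S$ with $i+j+k=0$. Given positive integers
$(c_i)_{i\in S}$, consider the following linear system in the unknowns $a_i,u_i\in\C$:
\begin{equation}\label{eq:system}
c_k(a_i-a_j)=c_ic_j(u_i-u_j)\qquad\text{for every ordered line }(i,j,k).
\end{equation}

\begin{lemma}\label{lem:system}
One can choose pairwise distinct $c_i$ so that, for every solution of
\eqref{eq:system}, both $a_i$ and $u_i$ are independent of $i$.
\end{lemma}

\begin{proof}
Call a six-element subset of $S$ a {\em quadrilateral} if it spans a 3-dimensional
subspace of $G^*$. A quadrilateral contains four lines $L_1,\dots,L_4$, and its points
are the intersections $pq:=L_p\cap L_q$. Each set $S_0\cup S_p$ is a quadrilateral, or a
union of two overlapping quadrilaterals. So it suffices to arrange that, on every
quadrilateral, the system \eqref{eq:system} has only constant solutions. For each
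quadrilateral this is a Zariski open condition on $(c_i)$. Positive integer vectors are
Zariski dense, so we only need to check that this condition is non-empty.

Consider first a line on which $c$ is not constant, and let $\Pi=c_ic_jc_k$. The equations
read $c_k^2(a_i-a_j)=\Pi(u_i-u_j)$. Their cyclic sum says that the vectors $(1,1,1)$,
$(c_i^2,c_j^2,c_k^2)$ and $(a_i,a_j,a_k)$ are linearly dependent. Solving for $a$ and then
for $u$, we find that on this line
\[
a_i=f(c_i^2),\quad c_i^2u_i=g(c_i^2),\qquad\text{where }
f(z)=A+\sigma z,\quad g(z)=Uz-\sigma\Pi
\]
for some constants $A,U,\sigma$.

Now take $c=1$ at the points $12,13,24$ of a quadrilateral, and $c=2$ at the points
$14,23,34$. Then $c$ is non-constant on each $L_p$, and we obtain affine functions
$f_p,g_p$. We have $f_2(1)=f_1(1)=f_3(1)$ and $f_2(4)=f_3(4)$, so $f_2=f_3$. The points $24$
and $34$ then give $f_4=f_2$, and the points $12$ and $14$ give $f_1=f_2$. The same argument
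shows that all the $g_p$ coincide. So $\sigma$ and $\sigma\Pi$ are the same for all four
lines. But $\Pi=2$ on $L_1$ and $\Pi=4$ on $L_3$. Hence $\sigma=0$, and $a$ and $u$ are
constant.
\end{proof}

Fix such integers $c_i$. Define $\epsilon:\C^S\times\C^S\to\C^S$ by
\[
\epsilon(z,z')_i=\sum_{j+k=i}c_k\,z_j\,\bar z'_k ,
\]
where the sum is over ordered pairs $(j,k)$ in $S$. Let $\mathcal N$ be the nilpotent Lie
group $\C^S\times\C^S$ with multiplication
\[
(z',w')(z,w)=(z'+z,\ w'+w+\epsilon(z,z')).
\]
Its left translations are holomorphic. The components of $x=dz$ and
$y=dw-\epsilon(dz,z)$ form a basis of the left-invariant $(1,0)$-forms, and
\begin{equation}\label{eq:structure}
dx_i=0,\qquad dy_i=\sum_{j+k=i}c_k\,x_j\wedge\bar x_k,\qquad
d\bar y_i=-\sum_{j+k=i}c_j\,x_j\wedge\bar x_k .
\end{equation}
The $(2,0)$-form $\Omega=\sum_i x_i\wedge y_i$ is non-degenerate, and it is closed by
\eqref{eq:structure}. An element $g\in G$ acts on $\mathcal N$ by multiplying $z_i$ and $w_i$
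by $(-1)^{i(g)}$. This is an action by holomorphic group automorphisms which preserve
$\Omega$.

Let $\Lambda=\Z[\sqrt{-1}]$, and identify $\frac12\Lambda/\Lambda$ with $\F_2^2$. Define a
homomorphism $h=(h_i):G\to(\frac12\Lambda/\Lambda)^S$ as follows. For $i\in S_0$, choose
$i'\in S_0$ different from $i$ and put $h_i=(i',v_1)$. For $1\leq p<m$, put
$h_{v_p}=(v_{p+1},0)$. Let the other $h_i$ be zero. Then
\[
\Gamma=\big\{((z,w),g)\in\mathcal N\rtimes G:\
z\equiv h(g)\bmod\Lambda^S,\ \ w\in\tfrac14\Lambda^S\big\}
\]
is a subgroup. It is an extension of $G$ by the cocompact lattice
$\Gamma_0=\Lambda^S\times\frac14\Lambda^S$ of $\mathcal N$.

\begin{claim}
The group $G=\Gamma/\Gamma_0$ acts freely on $\Gamma_0\backslash\mathcal N$. Hence
$M:=\Gamma\backslash\mathcal N$ is a compact holomorphically symplectic manifold of
dimension $2n$.
\end{claim}

\begin{proof}
Let $g\neq0$. It is enough to find $i\in S$ with $i(g)=0$ and $h_i(g)\neq0$, because $g$ then
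acts on the coordinate $z_i\in\C/\Lambda$ by a non-trivial translation. If $s_1,s_2,v_1$ do
not all vanish on $g$, take any $i\in S_0$ with $i(g)=0$. Otherwise, take $i=v_{p-1}$, where
$p\geq2$ is the least index with $v_p(g)\neq0$.
\end{proof}

\subsection{Cohomology and deformations}

\begin{theorem}\label{thm:example}
Let $M$ be the manifold constructed above, and let
$\alpha=\sum_i c_i\,x_i\wedge\bar y_i$.
\begin{description}
\item[(a)] One has $b_1=h^{0,1}=0$, $h^{2,0}=1$ and $h^{0,2}=n$. Every $\partial$-exact
holomorphic 3-form on $M$ is zero.
\item[(b)] The forms $\Omega$, $\bar\Omega$, $\alpha$, $\bar\alpha$ and $x_i\wedge\bar x_i$
($i\in S$) are closed and give a basis of $H^2(M,\C)$. In particular, $H^2(M)$ admits the
Hodge decomposition.
\item[(c)] For $\eta=a\Omega+a'\bar\Omega+b\alpha+b'\bar\alpha+\sum r_i\,x_i\wedge\bar x_i$, one has
\[
P(\eta)=\prod_{i\in S}\big(aa'-c_i^2\,bb'\big).
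\]
So the Fujiki formula fails on $M$.
\item[(d)] There is no smooth family $(I_t,\Omega_t)$ of holomorphically symplectic structures
on $M$ with $\Omega_0=\Omega$ and $\frac{d}{dt}\big|_{t=0}[\Omega_t]=[\alpha+\bar\alpha]$.
\end{description}
\end{theorem}

\begin{proof}
Left-invariant forms compute the de Rham cohomology of a compact nilmanifold (Nomizu,
\cite{N1}). They also compute its Dolbeault cohomology if the complex structure is rational
with respect to the lattice (Console and Fino, \cite{CF}). This is the case here, since the
rational span of $\log\Gamma_0$ is $\mathbb Q(\sqrt{-1})^{2n}$. Both cohomologies of $M$ are
therefore computed by the left-invariant forms fixed by $G$. We call these forms invariant.

The elements of $S$ are non-zero and distinct. So there are no invariant 1-forms, and
$b_1=h^{0,1}=0$. For the same reason, the space of invariant 2-forms is
\[
\bigoplus_{i\in S}\Lambda^2\langle x_i,\bar x_i,y_i,\bar y_i\rangle .
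\]
Thus $H^2(M,\C)$ is the space of closed forms $\eta$ in this sum. We now determine it.

The forms $x_i\wedge\bar x_i$ are closed. The terms of $d\eta$ which involve $y$ or $\bar y$ come
only from the monomials $y_i\wedge\bar y_i$. Every $i\in S$ lies on a line, so $dy_i\neq0$, and
these monomials cannot occur in a closed form. Next, \eqref{eq:structure} gives
\[
d\sum_i\big(a_i\,x_i\wedge y_i+c_iu_i\,x_i\wedge\bar y_i\big)
=-\sum_{i+j+k=0}(c_ka_i-c_ic_ju_i)\,x_i\wedge x_j\wedge\bar x_k .
\]
This form has type $(2,1)$, and it vanishes exactly when \eqref{eq:system} holds. By Lemma
\ref{lem:system}, the closed forms of this shape are spanned by $\Omega$ and $\alpha$. The
remaining monomials $\bar x_i\wedge\bar y_i$ and $\bar x_i\wedge y_i$ have differentials of type
$(1,2)$. By conjugation, they contribute $\bar\Omega$ and $\bar\alpha$. This proves (b).

Taking $u=0$ in the last formula shows that $h^{2,0}=1$. By \eqref{eq:structure}, $\db$ vanishes
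on all invariant $(0,q)$-forms. So $h^{0,2}=n$, and no non-zero invariant $(0,3)$-form is
$\db$-exact on $M$. A holomorphic 3-form is invariant. If it is $\partial$-exact, then its
conjugate is $\db$-exact, and hence zero. This proves (a).

For (c), write $\eta=\sum\eta_i$ according to the direct sum above. Then $\eta^{2n}$ is a fixed
multiple of $\prod\eta_i^2$, and
\[
\eta_i^2=2\,(aa'-c_i^2bb')\;x_i\wedge y_i\wedge\bar x_i\wedge\bar y_i .
\]
This gives the formula for $P$. The $n$ factors are irreducible, and they are pairwise
non-proportional because the $c_i$ are distinct.

Finally, suppose that a family as in (d) exists. Since $\Omega_t^{n+1}=0$, the polynomial $P$
vanishes to order at least $n$ at $[\Omega_t]$. Each of its $n$ factors has non-zero differential
near $[\Omega]$. So all the factors vanish at $[\Omega_t]$ for small $t$, which gives $bb'=0$.
This is impossible, because $b$ and $b'$ are both equal to $t+o(t)$.
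\end{proof}

\begin{remark}
In these examples, the $(2,0)$- and $(0,2)$-summands of the Hodge decomposition of $H^2(M,\C)$
are both one-dimensional. So the assumption $H^{0,2}(M)=\C$ in \cite[Theorem 4.3]{KV} has to be
read as a condition on Dolbeault cohomology.
\end{remark}

\begin{question}\label{question}
Let $M$ be a compact, simply connected, holomorphically symplectic manifold, with no assumption
on its Dolbeault cohomology. Is its top intersection form a product of quadratic forms? Does
the Fujiki formula hold if $h^{2,0}=1$?
\end{question}

\end{document}
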